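\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\vt}[1]{\boldsymbol{#1}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Sp}{\mathcal{S}_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Pfaffian formula for the general decaying solution of the
Kulish--Sklyanin model and the vector mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kulish--Sklyanin model is an integrable vector nonlinear Schr\"odinger
equation. Its $N$-soliton solution with simple poles is known to be a ratio of
Pfaffians. We show that every smooth solution decaying rapidly as
$x\to+\infty$ is a ratio of Fredholm Pfaffians. For any number of components,
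the kernel is a $2\times2$ matrix built from scalar products of a solution of
the free Schr\"odinger equation. In the self-focusing case, the formula is a
bijection between the linear and the nonlinear solutions, with no assumption on
the spectrum or on the behavior as $x\to-\infty$. It solves the initial-value
problem for all Schwartz data, and it gives all reflectionless solutions, with
poles of any order, as finite Pfaffians. For the vector modified KdV equation,
the Pfaffian reduces to a determinant with a scalar kernel.
\end{abstract}

\section{Introduction}

Besides the Manakov model~\cite{Man}, the cubic nonlinear Schr\"odinger (NLS)
equation has a second integrable vector version, due to Kulish and
Sklyanin~\cite{KS}. In the self-focusing case, it reads
\begin{equation}\label{KS}
\ii\vt q_t+\vt q_{xx}+2\sca{\vt q}{\vt q^*}\vt q-\sca{\vt q}{\vt q}\vt q^*=\vt0 .
\end{equation}
Here, $\vt q$ is a row vector with $n$ components,
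$\sca{\vt a}{\vt b}=\sum_ja_jb_j$, and the asterisk is complex conjugation. For
real $\vt q$, the third-order symmetry of \eqref{KS} is the vector modified KdV
(mKdV) equation~\cite{SS}:
\begin{equation}\label{mKdV}
\vt q_y+\vt q_{xxx}+3\sca{\vt q}{\vt q}\vt q_x=\vt0 .
\end{equation}

Equation \eqref{KS} is a reduction of the matrix NLS equation, for which
Marchenko equations and multiple-pole solutions are
available~\cite{ZS,DvdM,DMS}. However, the reduction uses generators of a
Clifford algebra, whose size grows exponentially with $n$, and these remain in
the resulting formulas. Tsuchida~\cite{T} pointed out how hard they are to
eliminate. Using a Darboux transformation instead, he expressed the $N$-soliton
solution with simple poles by Pfaffians that contain only scalar products and
have the same form for all $n$.

Later work includes the solitons obtained from a Riemann--Hilbert problem of
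size $n+2$~\cite{GLMS}, dressing formulas for \eqref{mKdV}~\cite{AP}, and
triple-pole solutions for three components~\cite{Lan}. Tau functions of
orthogonal loop groups are known to be Fredholm Pfaffians~\cite{BDH}, with
kernels whose size is that of the group. To our knowledge, a formula of
Tsuchida's kind has not been found for solutions containing radiation, or for
poles of arbitrary order.

The aim of this paper is to give such a formula for \emph{all} smooth solutions
that decay rapidly as $x\to+\infty$. Let $\ii\vt f_t+\vt f_{xx}=\vt0$ and,
suppressing $t$, define the scalar kernels
\[
A(s,u)=\int_0^\infty\!\sca{\vt f(s+v)}{\vt f^*(u+v)}\dd v,\qquad
B(s,u)=\frac12\int_u^s\!\sca{\vt f(w)}{\vt f(s+u-w)}\dd w .
\]
We prove that the equation
\[
\vt\phi(s)+\int_x^\infty\bigl[A(s,u)\vt\phi(u)+B(s,u)\vt\phi^*(u)\bigr]\dd u
=\vt f(s)
\]
is always uniquely solvable, that $\vt q(x)=\vt\phi(x)$ solves \eqref{KS}, and
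that every such solution arises from exactly one $\vt f$. Solving this equation
gives $\vt q$ as a ratio of Fredholm Pfaffians. Tsuchida's formula is the case
in which $\vt f$ is a finite sum of exponentials.

The proof that $\vt q$ solves \eqref{KS} uses the dressing method of Zakharov
and Shabat~\cite{ZS}. Kakei~\cite{Kakei} applied this method to obtain
Pfaffian solutions of the coupled KP hierarchy, which is related to the
Kulish--Sklyanin hierarchy by a constraint~\cite{AdP}. What is new here is the
explicit kernel, which satisfies the required constraint for arbitrary $\vt f$
and $n$, and the proof that no solution is missed. That proof does not use
scattering data. Hence multiple eigenvalues and spectral singularities
(cf.~\cite{Zhou}) need no separate treatment.

The paper is arranged as follows. Section~2 introduces the integral equation,
solves it by Pfaffians and connects it with the Lax representation. In
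section~3, we construct the dressing transformation and its inverse, obtain the
general solution, and determine all multisoliton solutions. Section~4 contains
some final comments.

\section{Integral equation and Lax representation}

We begin with the nonreduced model, written in terms of
\[
Q=\begin{bmatrix}\vt q\\ \vt p\end{bmatrix},\qquad
\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
QQ^TJ=\begin{bmatrix}-\sca{\vt q}{\vt p}&\sca{\vt q}{\vt q}\\
-\sca{\vt p}{\vt p}&\sca{\vt q}{\vt p}\end{bmatrix}.
\]
The model and its third-order symmetry are
\begin{align}
Q_t&=\cL_2Q,&
\cL_2&:=\ii\sigma\partial_x^2+\ii\sca{\vt q}{\vt p}\sigma-\ii QQ^TJ,
\label{flow2}\\
Q_y&=\cL_3Q,&
\cL_3&:=-\partial_x^3-3\sca{\vt q}{\vt p}\partial_x+3\sigma Q_xQ^TJ.
\label{flow3}
\end{align}
These are the systems of~\cite{T} with $\vt r=-\vt p$. The reduction
$\vt p=\vt q^*$ turns \eqref{flow2} into \eqref{KS}, and $\vt p=\vt q$ turns
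\eqref{flow3} into \eqref{mKdV}. The spatial part of their Lax representation
is~\cite{Adler,T}
\begin{equation}\label{Lax}
\psi_{1,x}=-\ii\lambda\psi_1+\sca{\vt q}{\vt\psi_2},\quad
\vt\psi_{2,x}=\psi_3\vt q-\psi_1\vt p,\quad
\psi_{3,x}=\ii\lambda\psi_3-\sca{\vt p}{\vt\psi_2}.
\end{equation}
We denote the linear parts of the flows by $\cL_2^0:=\ii\sigma\partial_x^2$ and
$\cL_3^0:=-\partial_x^3$.

A smooth function of $x\in\mathbb R$ is said to be of \emph{class $\Sp$} if it
and all its derivatives decay faster than any power of $x$ as $x\to+\infty$.
Nothing is required as $x\to-\infty$. If the function also depends on a time
variable in an interval, we require joint smoothness and the same decay of all
mixed derivatives, locally uniformly in time.

Let $F$ be a $2\times n$ matrix of class $\Sp$ with rows $\vt f$ and $\vt g$.
We set
\begin{equation}\label{kernel}
\begin{gathered}
A(s,u):=\int_0^\infty\sca{\vt f(s+v)}{\vt g(u+v)}\dd v,\qquad
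B_f(s,u):=\frac12\int_u^s\sca{\vt f(w)}{\vt f(s+u-w)}\dd w,\\
K(s,u):=\begin{bmatrix}A(s,u)&B_f(s,u)\\ B_g(s,u)&A(u,s)\end{bmatrix},
\end{gathered}
\end{equation}
where $B_g$ is formed from $\vt g$ in the same way as $B_f$ from $\vt f$. On
any quadrant $s,u\ge a$, the kernel $K$ depends only on $F|_{[a,\infty)}$. It
decays there, with all its derivatives, faster than any power of $s+u$. For
$B_f$ and $B_g$, this holds because one of the arguments $w$ and $s+u-w$ is at
least $(s+u)/2$.

The kernels $B_f$ and $B_g$ are skew-symmetric, and we have
\[
(\partial_s+\partial_u)A=-\sca{\vt f(s)}{\vt g(u)},\qquad
(\partial_s-\partial_u)B_f=\sca{\vt f(s)}{\vt f(u)}.
\]
In matrix form, these properties read
\begin{align}
K(u,s)^TJ&=JK(s,u),\label{sym}\\
\sigma K_s+K_u\sigma&=F(s)F(u)^TJ.\label{constraint}
\end{align}

Next, we find the time dependence of $K$. If we differentiate $m$ times each of
the two factors in $B_f$ in turn and add the results, we obtain
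$(\partial_s^m+\partial_u^m)B_f$. Indeed, this is a bilinear identity in the two
factors. It holds for the pair $\ee^{\mu w}$, $\ee^{\nu w}$, for which the
integral is a multiple of $\ee^{\mu s+\nu u}-\ee^{\nu s+\mu u}$, and the
exponentials span a dense subspace of $C^m$ on a compact interval. Writing $t$
for either time variable, we conclude that at any instant when $F_t=\cL_m^0F$,
\begin{equation}\label{Kt}
K_t=\cL_m^0K+\cD_mK,\qquad
\cD_2K:=-\ii K_{uu}\sigma,\quad \cD_3K:=-K_{uuu},
\end{equation}
where $\cL_m^0$ acts on $s$.

Our basic integral equation is
\begin{equation}\label{GLM}
Y(s,x)+\int_x^\infty K(s,u)Y(u,x)\dd u=F(s).
\end{equation}
To solve it, we use Hirota's notation for Pfaffians~\cite{Hirota}. We attach two
labels $s$ and $\bar s$ to each point $s$, add one label $\beta$, and define
\begin{equation}\label{entries}
\begin{gathered}
(s,u)=-B_f(s,u),\qquad (s,\bar u)=A(s,u),\qquad (\bar s,\bar u)=B_g(s,u),\\
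(\beta,s)=\vt f(s),\qquad(\beta,\bar s)=\vt g(s).
\end{gathered}
\end{equation}
The first line lists the entries of the skew-symmetric kernel $KJ$. A Pfaffian
containing $\beta$ is linear in the vector entries and is read componentwise.
We put
\begin{align}
\tau(x)&:=\sum_{N=0}^\infty\frac1{N!}\int_{(x,\infty)^N}
(s_1,\bar s_1,\ldots,s_N,\bar s_N)\dd^Ns,\label{tau}\\
Z(s,x)&:=\sum_{N=0}^\infty\frac1{N!}\int_{(x,\infty)^N}
\begin{bmatrix}(\beta,s,s_1,\bar s_1,\ldots,s_N,\bar s_N)\\
(\beta,\bar s,s_1,\bar s_1,\ldots,s_N,\bar s_N)\end{bmatrix}\dd^Ns.\label{Z}
\end{align}
By Hadamard's inequality, the $N$th terms are $O(C^NN^{N/2}/N!)$, so both
series converge. The function $\tau$ is continuous and tends to $1$ as
$x\to+\infty$. It is the Fredholm Pfaffian of $KJ$, and the square of a Fredholm
Pfaffian is the corresponding Fredholm determinant~\cite[section~8]{Rains}:
\begin{equation}\label{det}
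\tau(x)^2=\det(I+K)_{L^2(x,\infty)} .
\end{equation}

Let us expand the Pfaffians in \eqref{Z} along their second label, say $c$.
Pairing $c$ with $\beta$ contributes $\tau F$. Pairing it with $s_l$ or
$\bar s_l$ contributes
\[
(c,s_l)(\beta,\bar s_l,\ldots)-(c,\bar s_l)(\beta,s_l,\ldots),
\]
and the $N$ choices of $l$ give equal integrals. Thus
$Z=\tau F+\int_x^\infty(KJ)JZ\dd u=\tau F-\int_x^\infty KZ\dd u$. Together with
\eqref{det}, this proves the following.

\begin{proposition}\label{pfaff}
If $\tau(x)\ne0$, then $I+K$ is invertible on $(x,\infty)$, and the solution of
\eqref{GLM} is $Y=Z/\tau$.
\end{proposition}

Suppose now that $\tau\neq0$ on $[a,\infty)$. For $x\ge a$, we define
\[
Q(x):=Y(x,x),
\]
and we write $Q=\Phi(F)$. We also define the resolvent kernel $R(s,u;x)$ by
\begin{equation}\label{res}
R(s,u;x)+\int_x^\infty K(s,v)R(v,u;x)\dd v=K(s,u).
\end{equation}
Equations \eqref{GLM} and \eqref{res} determine $Y$ and $R$ for $s<x$ as well.
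After a shift of $(x,\infty)$ to $(0,\infty)$, the integral operator depends
smoothly on $x$ and tends to zero as $x\to+\infty$. Hence $Y$ and $R$ are
smooth and, with their derivatives, decay rapidly in $s$ and $u$, uniformly in
$x\ge a$. In particular, $Q$ is of class $\Sp$ on $[a,\infty)$. The same
argument applies when $F$ depends on time.

For $s,u\ge x$, the resolvent inherits the symmetry \eqref{sym}. At $s=u=x$,
this symmetry forces it to be a scalar matrix:
\begin{equation}\label{rho}
R(x,x;x)=\rho(x)I .
\end{equation}
Differentiating \eqref{GLM} and \eqref{res} in $x$, we find
\begin{equation}\label{xder}
Y_x(s,x)=R(s,x;x)Q(x),\qquad \partial_xR(s,u;x)=R(s,x;x)R(x,u;x).
\end{equation}
Next, we put $X:=\sigma R_s+R_u\sigma$ and apply the same differential operator
to \eqref{res}. Using \eqref{constraint} and integrating by parts, we obtain
\[
X+\int_x^\infty KX\dd v
=F(s)\Bigl[F(u)^TJ-\int_x^\infty F(v)^TJR(v,u;x)\dd v\Bigr]
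-K(s,x)\sigma R(x,u;x).
\]
For $u\ge x$, the bracket equals $Y(u,x)^TJ$ by the symmetry of $R$. Therefore
\begin{equation}\label{comm}
\sigma R_s+R_u\sigma=Y(s,x)Y(u,x)^TJ-R(s,x;x)\sigma R(x,u;x),\qquad u\ge x .
\end{equation}
We now set $s=x$ or $u=x$ in \eqref{comm} and use \eqref{rho} and \eqref{xder}.

\begin{proposition}\label{ident}
The kernels $k(x,u):=R(x,u;x)$ and $G(s,x):=R(s,x;x)$ satisfy
\begin{gather}
\sigma k_x+k_u\sigma=Q(x)Y(u,x)^TJ\qquad(u\ge x),\label{keq}\\
\sigma G_s+G_x\sigma=Y(s,x)Q(x)^TJ,\qquad Y_x=GQ(x).\label{Geq}
\end{gather}
Moreover,
\begin{equation}\label{trace}
\rho_x=-\sca{\vt q}{\vt p},\qquad
\tau(x)=\exp\int_x^\infty(s-x)\sca{\vt q(s)}{\vt p(s)}\dd s .
\end{equation}
\end{proposition}

The first relation in \eqref{trace} is the diagonal part of \eqref{keq} at
$u=x$. The second follows from it, because
$\partial_x\log\det(I+K)=-\mathrm{tr}\,R(x,x;x)=-2\rho$.

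System \eqref{Geq} is a Fourier transform of the spectral problem. Indeed, let
$\vt Y_1$ be the first row of $Y$ and put
\begin{equation}\label{Jost}
(\psi_1,\vt\psi_2,\psi_3)=(0,\vt0,\ee^{\ii\lambda x})
+\int_x^\infty(G_{12},-\vt Y_1,-G_{11})(s,x)\,\ee^{\ii\lambda s}\dd s,
\qquad\mathrm{Im}\,\lambda\ge0.
\end{equation}
The first row of \eqref{Geq}, together with $G(x,x)=\rho I$ and one integration
by parts, gives \eqref{Lax}. So \eqref{Jost} is a Jost solution normalized at
$x=+\infty$.

\section{Dressing transformation and general solutions}

\subsection{Dressing transformation}

We define the dressing operator $W$ by
\[
(Wh)(x):=h(x)-\int_x^\infty k(x,u)h(u)\dd u .
\]
By the resolvent equations, $WF=Q$ and $WK(\,\cdot\,,u)=k(\,\cdot\,,u)$ for
$u\ge x$. Put $\kappa(x):=k_x(x,u)|_{u=x}$, so that
$k_u|_{u=x}=\rho_xI-\kappa$. For $h$ of class $\Sp$, differentiation and
integration by parts give
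\begin{align}
\sigma(Wh)_{xx}-W(\sigma h_{xx})
&=\bigl(\rho_x\sigma+QQ^TJ\bigr)h
-\int_x^\infty(\sigma k_{xx}-k_{uu}\sigma)h\dd u,\label{W2}\\
(Wh)_{xxx}-W(h_{xxx})
&=3\rho_xh_x+3\kappa_xh-\int_x^\infty(k_{xxx}+k_{uuu})h\dd u .\label{W3}
\end{align}
In \eqref{W2}, we used \eqref{keq} at $u=x$. We also need the relation
\begin{equation}\label{kappa}
\kappa_x-\rho\rho_xI=\sigma Q_xQ^TJ .
\end{equation}
Its off-diagonal part is the $x$-derivative of the off-diagonal part of
\eqref{keq} at $u=x$. For the diagonal part, we differentiate \eqref{keq} in $x$
and then set $u=x$. This yields
\[
(\sigma k_{xx}+k_{xu}\sigma)|_{u=x}=Q_xQ^TJ+\rho\,QQ^TJ,
\]
whose diagonal part is that of \eqref{kappa} multiplied by $\sigma$.

Since $(Wh)_x=h_x+\rho h-\int_x^\infty k_xh\dd u$, relations \eqref{trace} and
\eqref{W2}--\eqref{kappa} combine into
\[
\cL_mWh-W\cL_m^0h=-\int_x^\infty(\cL_mk+\cD_mk)h\dd u,\qquad m=2,3.
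\]
If $F$ and $h$ depend on time, it follows that
\begin{equation}\label{inter}
(\partial_t-\cL_m)Wh-W(\partial_t-\cL_m^0)h
=-\int_x^\infty\varepsilon(x,u)h(u)\dd u,
\end{equation}
where $\varepsilon:=k_t-\cL_mk-\cD_mk$.

Consider an instant at which $F_t=\cL_m^0F$, and take $h=K(\,\cdot\,,u)$ with
$u>x$. By \eqref{Kt}, the left-hand side of \eqref{inter} is
$\varepsilon(x,u)$. Thus
\[
\varepsilon(x,u)+\int_x^\infty\varepsilon(x,v)K(v,u)\dd v=0,
\]
and the invertibility of $I+K$ gives $\varepsilon=0$. Taking $h=F$ in
\eqref{inter}, we obtain the following.

\begin{proposition}\label{forward}
Let $F(x,t)$ be of class $\Sp$, with $\tau\ne0$ for $x\ge a$. At any instant
when $F_t=\cL_m^0F$, the matrix $Q=\Phi(F)$ satisfies $Q_t=\cL_mQ$ for $x\ge a$.
\end{proposition}

To invert $\Phi$, we regard \eqref{Geq} as a Goursat problem in the region
$a\le s\le x$, which is opposite to the region used in \eqref{Jost}. Let the
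superscripts d and o denote the diagonal and off-diagonal parts. We know that
$Y(s,s)=Q(s)$, that $G^{\rm o}(s,s)=0$ and that $G$ decays. With
$H(s,x):=\sigma Y(s,x)Q(x)^TJ$, integration along the characteristics gives
\begin{equation}\label{Goursat}
\begin{aligned}
G(s,x)&=-\int_0^\infty H^{\rm d}(s+v,x+v)\dd v
-\int_0^{(x-s)/2}H^{\rm o}(s+v,x-v)\dd v,\\
Y(s,x)&=Q(s)+\int_s^xG(s,u)Q(u)\dd u .
\end{aligned}
\end{equation}
For given $Q$, this is a linear equation $Y=Q(s)+\mathcal TY$. By \eqref{GLM},
\begin{equation}\label{Psi}
F(s)=\lim_{x\to+\infty}Y(s,x).
\end{equation}

We now show that \eqref{Goursat} can be solved for arbitrary $Q$. Let $|Q|$ be
the larger of the Euclidean norms of the two rows. For $l\ge2$, let
$\mathcal X_l$ be the Banach space of continuous $Q$ on $[a,\infty)$ with norm
$\sup\,(1+s-a)^l|Q(s)|$. Take a positive, continuous, nonincreasing and
integrable function $M\ge|Q|$, and put
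\[
\omega(s,x):=M(s)\ee^{\vartheta(s,x)},\qquad
\vartheta(s,x):=4\int_s^\infty M(v)\dd v-2\int_x^\infty M(v)\dd v\ \ge0 .
\]
Along the two characteristics in \eqref{Goursat}, we have
\[
\partial_v\vartheta(s+v,x+v)\le-2M(x+v),\qquad
\partial_v\vartheta(s+v,x-v)\le-6M(x-v).
\]
Hence, if $|Y|\le\omega$, the entries of $G^{\rm d}$ are at most $\omega/2$ in
modulus, and those of $G^{\rm o}$ are at most $\omega/6$. Since
$\vartheta_x=2M(x)$, it follows that $|\mathcal TY|\le\omega/3$. So the Neumann
series converges to the unique solution with $Y/\omega$ bounded, and
$|Y|\le\frac32\omega$.

The limit \eqref{Psi} therefore exists and defines a map $F=\Psi(Q)$. This map
commutes with translations and with restriction to a smaller half-line. If
$Q=\Phi(F)$, the solution of \eqref{GLM} solves \eqref{Goursat} and decays
rapidly in $s$, so $\Psi(\Phi(F))=F$.

For $M=C(1+s-a)^{-l}$, the weight $\omega$ is equivalent to $(1+s-a)^{-l}$. The
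operator $\mathcal T$ is a bounded quadratic function of $Q\in\mathcal X_l$, and
$I-\mathcal T$ is always invertible. Thus $\Psi$ is holomorphic on each
$\mathcal X_l$. If $Q(x,t)$ is of class $\Sp$, the map
$(\xi,t)\mapsto Q(\,\cdot+\xi,t)$ is smooth into every $\mathcal X_l$.
Composing it with $\Psi$, we see that $F(x,t)$ is of class $\Sp$.

The map $\Psi$ is also injective. Suppose that $Q$ and $\widetilde Q$ give the
same $F$, and take a common majorant $M=C(1+s-a)^{-2}$. Put
\[
\delta(s):=\sup_{s\le s'\le x}|Y(s',x)-\widetilde Y(s',x)|,
\]
which also bounds $|Q-\widetilde Q|$ on $[s,\infty)$. From the first line of
\eqref{Goursat}, with constants depending on $M$, we get
\[
|G-\widetilde G|(s,u)\le C_1\int_s^\infty M\delta\dd v,\qquad
|\widetilde G(s,u)|\le C_2M\Bigl(\frac{s+u}2\Bigr)\le4C_2M(u).
\]
We insert these bounds into $Y(s,x)=F(s)-\int_x^\infty G(s,u)Q(u)\dd u$ and the
same relation for $\widetilde Y$. The result is
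$\delta(s)\le C_3\int_s^\infty M\delta\dd v$, so $\delta=0$ by Gronwall's
inequality.

Finally, let $Q$ be of class $\Sp$ on $\mathbb R$ and put $F=\Psi(Q)$. Let
$(x_0,\infty)$ be the largest half-line on which the function $\tau$ of this $F$
has no zero. There $\Psi(\Phi(F))=F=\Psi(Q)$, so $\Phi(F)=Q$. If $x_0$ were
finite, \eqref{trace} and continuity would give $\tau(x_0)\ne0$, a
contradiction. Hence $x_0=-\infty$, and we have proved the following.

\begin{proposition}\label{bij}
The map $\Phi$ is a bijection from the set of $F$ of class $\Sp$ for which
$\tau$ has no zero onto the set of all $Q$ of class $\Sp$. Its inverse is given
by \eqref{Goursat} and \eqref{Psi}. For any majorant $M$ as above,
\begin{equation}\label{growth}
|F(s)|\le\frac32M(s)\exp\Bigl(4\int_s^\infty M(v)\dd v\Bigr).
\end{equation}
\end{proposition}

\subsection{General solutions}

We first show that $\Psi$ linearizes the flows. Let $Q=\Phi(F)$, and consider
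the curve $F+\epsilon\cL_m^0F$. For small $\epsilon$, its function $\tau$ has no
zero on $[a,\infty)$. By Proposition~\ref{forward}, its image under $\Phi$ has
the derivative $\cL_mQ$ at $\epsilon=0$. Differentiating the identity
$\Psi\circ\Phi=\mathrm{id}$ along the curve, we get
\[
\mathrm d\Psi_Q(\cL_mQ)=\cL_m^0F .
\]
Consequently, if $Q(x,t)$ is of class $\Sp$ and $Q_t=\cL_mQ$, then $F=\Psi(Q)$
satisfies $F_t=\cL_m^0F$.

Next, we consider the reductions. Let $\Sigma$ be a diagonal matrix with
entries $\pm1$. The substitution
$(\vt f,\vt g)\mapsto(\vt g^*\Sigma,\vt f^*\Sigma)$ conjugates $K$ and
interchanges its two rows and its two columns. Thus it commutes with $\Phi$. The
same is true of $(\vt f,\vt g)\mapsto(\vt g,\vt f)$. Because $\Phi$ is a
bijection, $\vt p=\vt q^*\Sigma$ is equivalent to $\vt g=\vt f^*\Sigma$, and
$\vt p=\vt q$ is equivalent to $\vt g=\vt f$.

In the self-focusing case $\vt g=\vt f^*$, the diagonal part of $K$ is a
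nonnegative operator. The off-diagonal part is skew-Hermitian, because $B_f$ is
skew-symmetric and $B_g=B_f^*$. So $I+K$ is invertible for every $x$, and
$\tau\ge1$ by \eqref{trace}. The first row of \eqref{GLM} is then the equation
quoted in the introduction. This brings us to the main result.

\begin{proposition}\label{main}
For any number of components and any time interval, the solutions of class $\Sp$
of the self-focusing Kulish--Sklyanin model \eqref{KS} are exactly the functions
\begin{equation}\label{formula}
\vt q(x,t)=
\frac{\displaystyle\sum_{N=0}^\infty\frac1{N!}\int_{(x,\infty)^N}
(\beta,x,s_1,\bar s_1,\ldots,s_N,\bar s_N)\dd^Ns}
{\displaystyle\sum_{N=0}^\infty\frac1{N!}\int_{(x,\infty)^N}
(s_1,\bar s_1,\ldots,s_N,\bar s_N)\dd^Ns}\,.
\end{equation}
Here, the entries are given by \eqref{kernel} and \eqref{entries} with
$\vt g=\vt f^*$, and $\vt f$ is an arbitrary solution of class $\Sp$ of
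$\ii\vt f_t+\vt f_{xx}=\vt0$. The function $\vt f$ is uniquely determined by
$\vt q$ through \eqref{Goursat} and \eqref{Psi}. The denominator $\tau$
satisfies $\tau\ge1$ and $(\log\tau)_{xx}=\sca{\vt q}{\vt q^*}$.

More generally, $Q=Z(x,x)/\tau(x)$ is a bijection from the solutions of class
$\Sp$ of $F_t=\cL_m^0F$ for which $\tau$ has no zero onto the solutions of class
$\Sp$ of $Q_t=\cL_mQ$, for $m=2,3$. It preserves the reductions
$\vt p=\vt q^*\Sigma$, so it also covers the defocusing and mixed cases.
\end{proposition}

Let us apply this to the initial-value problem. Suppose that a solution of
\eqref{KS} of class $\Sp$ satisfies $\vt q=o(|x|)$ as $x\to-\infty$, locally
uniformly in $t$. Then \eqref{growth} gives $|\vt f|\le\ee^{o(x^2)}$. Let
$E_z(x):=(4\pi z)^{-1/2}\ee^{-x^2/(4z)}$ for $\mathrm{Re}\,z>0$. We test the
linear equation for $\vt f(s,t')$ against
$E_{\epsilon+\ii(t-t')}(x-s)$ multiplied by a cutoff in $s$. The error terms
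involve $\vt f$ but not its derivatives, so they vanish as the cutoff is
removed. Hence
\[
E_{\epsilon+\ii t}*\vt f(\,\cdot\,,0)=E_\epsilon*\vt f(\,\cdot\,,t),
\]
and we can let $\epsilon\to+0$.

\begin{proposition}\label{ivp}
Let $\vt q$ be a solution of \eqref{KS} of class $\Sp$ with $\vt q=o(|x|)$ as
$x\to-\infty$, locally uniformly in $t$. Let $\vt f_0$ be obtained from
$\vt q(\,\cdot\,,0)$ by \eqref{Goursat} and \eqref{Psi}. Then $\vt q$ is given
by \eqref{formula} with
\[
\vt f(x,t)=\lim_{\epsilon\to+0}\int_{-\infty}^\infty
E_{\epsilon+\ii t}(x-s)\vt f_0(s)\dd s .
\]
\end{proposition}

Every Schwartz initial value has a global Schwartz solution. Indeed, the
conserved mass and the conserved energy
$\int(|\vt q_x|^2-|\vt q|^4+\frac12|\sca{\vt q}{\vt q}|^2)\dd x$ bound the $H^1$
norm, and the usual theory of the scalar equation~\cite{Caz} applies without
change. Thus Proposition~\ref{ivp} solves the initial-value problem for all
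Schwartz data by linear operations alone.

We turn to the vector mKdV equation, for which $\vt g=\vt f$ is real. Then $A$
is symmetric and $B_g=B_f$. The two rows of $Y$ coincide, and \eqref{GLM}
becomes an equation with the scalar kernel $L:=A+B_f$. Since $A-B_f=L^T$, we
have $\det(I+K)=\det(I+L)^2$. The sign in $\tau=\pm\det(I+L)$ is fixed at
$x=+\infty$, and Fredholm's formula gives the solution.

\begin{proposition}\label{mkdv}
The real solutions of class $\Sp$ of the vector mKdV equation \eqref{mKdV}
correspond bijectively to the real solutions of class $\Sp$ of
$\vt f_y+\vt f_{xxx}=\vt0$, through $\tau=\det(I+L)_{L^2(x,\infty)}\ge1$ and
\begin{equation}\label{detformula}
\vt q=\frac1\tau\sum_{N=0}^\infty\frac1{N!}\int_{(x,\infty)^N}
\det\begin{bmatrix}\vt f(x)&L(x,s_j)\\ \vt f(s_i)&L(s_i,s_j)\end{bmatrix}_{i,j=1}^N
\dd^Ns .
\end{equation}
Every real initial value of class $\Sp$ that is $o(|x|^{1/2})$ as $x\to-\infty$
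has such a solution for all $y\ge0$.
\end{proposition}

To prove the last assertion, note that \eqref{growth} gives
$|\vt f_0|\le\exp o(|x|^{3/2})$. We take
\[
\vt f(x,y)=(3y)^{-1/3}\int_{-\infty}^\infty
\mathrm{Ai}\bigl((x-s)(3y)^{-1/3}\bigr)\vt f_0(s)\dd s .
\]
For any $a$, we can split $\vt f_0$ into a Schwartz function and a function
supported in $s\le a-1$. The first part evolves within the Schwartz class. For
$x-s\ge1$ and bounded $y>0$, each derivative of the Airy kernel is
$O(\exp(-c(x-s)^{3/2}y^{-1/2}))$ with $c>0$. So the second part is of class
$\Sp$ on $x\ge a$ and vanishes there to all orders at $y=0$. Thus $\vt f$ is of
class $\Sp$ for $y\ge0$, as required. Determinant formulas for data with little
restriction on the left are known for the KdV equation~\cite{GR}.

\subsection{Multisoliton solutions}

We return to \eqref{KS} and write $B:=B_f$. Suppose that $\vt f(x,0)$ is an
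\emph{exponential polynomial}, by which we mean a finite sum of terms
$\vt c\,x^j\ee^{\mu x}$ with $\mathrm{Re}\,\mu<0$. Its Laplace transform
$\vt\varphi(z)$ is rational. Let $P(z)$ be the least common denominator of
$\vt\varphi$ and $\sca{\vt\varphi}{\vt\varphi}$, and put
\[
d:=\deg P,\qquad\mathcal V:=\ker P(\partial).
\]
Thus $d$ is the degree of the rational curve
$[1:\vt\varphi:\frac12\sca{\vt\varphi}{\vt\varphi}]$ on a quadric.

At $t=0$, the functions $A(\,\cdot\,,u)$ and $B(\,\cdot\,,u)$ with $u\ge0$ span
exactly $\mathcal V$. Indeed, $A$ is the product of the Hankel operator of
$\vt f$ and its adjoint. So the $A(\,\cdot\,,u)$ span the same space as the
translates of the components of $\vt f$. Moreover,
\[
B(s,u)=B(s+u,0)-\int_0^u\sca{\vt f(s+v)}{\vt f(u-v)}\dd v,
\]
and $B(s,0)$ has the Laplace transform $\frac12\sca{\vt\varphi}{\vt\varphi}$.

As in the matrix triplet method~\cite{DvdM}, we arrange a basis of $\mathcal V$
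in a row vector $e(s)=e(0)\ee^{s\Gamma}$. The eigenvalues of the $d\times d$
matrix $\Gamma$ are the zeros of $P$. At $t=0$, we write
\[
\vt f(s)=e(s)C,\qquad A(s,u)=e(s)\mathsf Ae(u)^\dagger,\qquad
B(s,u)=e(s)\mathsf Be(u)^T .
\]
Then $\mathsf A\ge0$ and $\mathsf B^T=-\mathsf B$, and the columns of
$\mathsf A$ and $\mathsf B$ together span $\mathbb C^d$.

Let $\vt f$ evolve as $e(s)\ee^{\ii t\Gamma^2}C$. The kernel stays in a
finite-dimensional space of exponential polynomials, on which \eqref{Kt} is an
ordinary differential equation. Hence the above expressions hold for all $t$
with $e(s)$ replaced by $e(s,t):=e(s)\ee^{\ii t\Gamma^2}$. We put
\[
\Omega:=\int_x^\infty e(s,t)^\dagger e(s,t)\dd s=U^\dagger\Omega_0U,\qquad
U:=\ee^{x\Gamma+\ii t\Gamma^2},
\]
where $\Omega_0$ is constant and positive definite. With the notation
$\widehat X:=\mathrm{diag}(X,X^*)$, we have
\[
K(s,u)=\widehat e(s,t)\,\mathsf K\,\widehat e(u,t)^\dagger,\qquad
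\mathsf K:=\begin{bmatrix}\mathsf A&\mathsf B\\
\mathsf B^*&\mathsf A^*\end{bmatrix}.
\]
Setting $\mathsf N:=\widehat\Omega^{-1}+\mathsf K$, we can solve \eqref{GLM} and
\eqref{res} as
\begin{equation}\label{finite}
\begin{aligned}
Y(s,x)&=\widehat e(s,t)\,\widehat\Omega^{-1}\mathsf N^{-1}
\begin{bmatrix}C\\C^*\end{bmatrix},\\
G(s,x)&=\widehat e(s,t)\bigl(\widehat\Omega^{-1}
-\widehat\Omega^{-1}\mathsf N^{-1}\widehat\Omega^{-1}\bigr)
\widehat e(x,t)^\dagger,
\end{aligned}
\end{equation}
and $\tau^2=(\det\Omega)^2\det\mathsf N$.

The matrix
$\mathsf S:=\mathsf N\bigl[\begin{smallmatrix}O&I\\-I&O\end{smallmatrix}\bigr]$
is skew-symmetric. We label its rows by $1,\ldots,d,\bar1,\ldots,\bar d$ and
border it with two labels $\alpha$ and $\beta$:
\begin{equation}\label{finent}
\begin{gathered}
(j,k)=-\mathsf B_{jk},\qquad (j,\bar k)=(\Omega^{-1}+\mathsf A)_{jk},\qquad
(\bar j,\bar k)=\mathsf B^*_{jk},\\
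(\alpha,\beta)=(\alpha,j)=0,\quad
(\alpha,\bar j)=\bigl(e(x,t)\Omega^{-1}\bigr)_j,\quad
(\beta,j)=C_j,\quad(\beta,\bar j)=C_j^*,
\end{gathered}
\end{equation}
where $C_j$ is the $j$th row of $C$. Then \eqref{finite} says that
$\vt q=\sum_{c,c'}(\alpha,c)(\mathsf S^{-1})_{cc'}(\beta,c')$, that is,
\begin{equation}\label{soliton}
\vt q=\frac{(\alpha,\beta,1,\bar1,\ldots,d,\bar d)}{(1,\bar1,\ldots,d,\bar d)},
\qquad \tau=(1,\bar1,\ldots,d,\bar d)\det\Omega .
\end{equation}

These solutions also decay as $x\to-\infty$. To see this, we show that
$\mathsf K$ is invertible. If $\mathsf K$ annihilates the column vector
$(\xi,\zeta)$, its Hermitian part gives $\mathsf A\xi=\mathsf A^*\zeta=0$, and
then $\mathsf B\zeta=\mathsf B^*\xi=0$. So $\xi^\dagger$ and $\zeta^T$
annihilate all the columns of $\mathsf A$ and $\mathsf B$, and $\xi=\zeta=0$.
As $x\to-\infty$, the quantities $\Omega^{-1}$ and
\[
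e(x+s,t)\Omega^{-1}=e(s)\Omega_0^{-1}(U^\dagger)^{-1}
\]
tend to zero exponentially, so $\mathsf N^{-1}\to\mathsf K^{-1}$. By
\eqref{finite}, $\vt q$ and all its derivatives decay exponentially. Moreover,
$\rho=-(\log\tau)_x$ tends to $-2\,\mathrm{Re}\,\mathrm{tr}\,\Gamma$, which is
therefore the mass $\int|\vt q|^2\dd x$ by \eqref{trace}.

A Schwartz potential is called \emph{reflectionless} if, for every real
$\lambda$, the components $\psi_1$ and $\vt\psi_2$ of \eqref{Jost} tend to zero
as $x\to-\infty$. The solutions \eqref{soliton} have this property. Indeed,
\eqref{finite} shows that $\vt Y_1(x+s,x)$ and $G_{12}(x+s,x)$ tend to zero in
the finite-dimensional space $\mathcal V$ of functions of $s$.

Conversely, let $\vt q$ be reflectionless. For real $\lambda$, we then have
$\psi=\theta(\lambda)\chi$, where $\chi$ is the solution of \eqref{Lax} that
behaves as $(0,\vt0,\ee^{\ii\lambda x})$ at $x=-\infty$. We use the standard
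consequences of the Volterra equations for Jost solutions
(cf.~\cite{APT,GLMS}). The functions $\ee^{-\ii\lambda x}\psi$ and $\theta$ are
analytic in the upper half-plane, and $\ee^{-\ii\lambda x}\chi$ is analytic in
the lower half-plane. All three are bounded and continuous up to the real axis,
and $\theta\to1$ at infinity.

Since \eqref{Lax} preserves the Euclidean norm for real $\lambda$, we have
$|\theta|=1$ on the real axis. Thus $\theta$ is a finite Blaschke product
$\prod_j(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$. By Liouville's theorem,
$\ee^{-\ii\lambda x}\psi\prod_j(\lambda-\lambda_j^*)$ is a polynomial in
$\lambda$. In view of \eqref{Jost}, the operator
$\mathcal P:=\prod_j(\partial_s+\ii\lambda_j^*)$ annihilates the first rows of
$Y(s,x)$ and $G(s,x)$ for $s\ge x$.

Let $(h_1,h_2)$ be the first row of $\mathcal PR(s,u;x)$. Applying $\mathcal P$
to the first row of \eqref{comm}, we find
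\[
(\partial_s+\partial_u)h_1=0,\qquad(\partial_s-\partial_u)h_2=0,
\qquad s,u\ge x .
\]
Now $h_1$ decays at infinity and $h_2$ vanishes at $u=x$, so $h_1=h_2=0$. The
identity $F=Y+\int_x^\infty RF\dd u$ then gives $\mathcal P\vt f=\vt0$ on
$[x,\infty)$ for every $x$. Hence $\vt f$ is an exponential polynomial. Combining
this with the uniqueness contained in Proposition~\ref{ivp}, we obtain the
complete classification.

\begin{proposition}\label{class}
The reflectionless Schwartz solutions of \eqref{KS} correspond bijectively to
the exponential polynomials $\vt f(x,0)$. For poles of any order and any number
of components, the solution is given by \eqref{soliton} with the entries
\eqref{finent}. It is nonsingular, it decays exponentially in both directions,
and its mass is $-2$ times the sum of the real parts of the zeros of $P$,
counted with multiplicity.
\end{proposition}

It remains to locate Tsuchida's solution~\cite[Proposition~3.3]{T} in this
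family. Let $\lambda_1,\ldots,\lambda_N$ be distinct points of the upper
half-plane, and put $\vt z_j:=\vt c_j\ee^{\ii\lambda_jx+\ii\lambda_j^2t}$. His
solution is a rational function of the $\vt z_j$ and $\vt z_j^*$, regular and
zero at the origin. Its linear part is $-\ii\sum_kb_k\vt z_k^*$, where
$\sum_kb_k/(\lambda_j-\lambda_k^*)=1$ for all $j$. By partial fractions, this
linear part is
\begin{equation}\label{fT}
\vt f=\ii\sum_{k=1}^N
\frac{\prod_j(\lambda_k^*-\lambda_j)}{\prod_{j\ne k}(\lambda_k^*-\lambda_j^*)}
\,\vt z_k^* .
\end{equation}
The Neumann series for \eqref{GLM} with this $\vt f$ is another power series in
the $\vt z_j$ and $\vt z_j^*$ that solves \eqref{KS} and has the same linear
part. In such a series, the part of degree $\mu_j$ in $\vt z_j$ and $\nu_j$ in
$\vt z_j^*$ is determined by the parts of lower degree unless
\[
\Bigl(\sum_j(\mu_j\lambda_j-\nu_j\lambda_j^*)\Bigr)^2
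+\sum_j(\mu_j\lambda_j^2-\nu_j\lambda_j^{*2})=0 .
\]
For generic $\lambda_j$, this does not happen in total degree greater than one.
So the two solutions agree for generic $\lambda_j$ and small $\vt z_j$, and by
analyticity for all values of the parameters. Thus Tsuchida's solutions with
$\mathrm{Im}\,\lambda_j>0$ are exactly those for which $\vt\varphi$ has only
simple poles.

The simplest solutions outside this class come from
$\vt f(x,0)=(\vt a+\vt bx)\ee^{-\eta x}$ with $\eta>0$ and $\vt b\ne\vt0$. There
are three types. We have $d=4$ if $\sca{\vt b}{\vt b}\ne0$, $d=3$ if
$\sca{\vt b}{\vt b}=0\ne\sca{\vt a}{\vt b}$, and $d=2$ if both products vanish.
Their masses are $8\eta$, $6\eta$ and $4\eta$, respectively.

\section{Concluding remarks}

The Pfaffian form of the multisoliton solutions of the Kulish--Sklyanin model is
shared by all its solutions of class $\Sp$. For any number of components, the
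model is equivalent to the free Schr\"odinger equation through the single
$2\times2$ kernel \eqref{kernel}. Solitons, multiple poles, radiation and
step-like solutions are all covered by \eqref{formula}, which contains no
generators of a Clifford algebra. For the vector mKdV equation, one scalar
kernel suffices, and the formula becomes \eqref{detformula}.

Our proofs use the decay as $x\to+\infty$ in an essential way, so they do not
apply to boundary conditions that are nonvanishing at both ends. We have also
not studied the long-time behavior of the solutions, for which \eqref{formula}
and \eqref{soliton} may be a useful starting point.

\begin{thebibliography}{99}
\bibitem{Man} S.~V.~Manakov, On the theory of two-dimensional stationary
self-focusing of electromagnetic waves, Sov.\ Phys.\ JETP \textbf{38} (1974)
248.
\bibitem{KS} P.~P.~Kulish and E.~K.~Sklyanin, $O(N)$-invariant nonlinear
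Schr\"odinger equation: a new completely integrable system, Phys.\ Lett.\ A
\textbf{84} (1981) 349.
\bibitem{SS} S.~I.~Svinolupov and V.~V.~Sokolov, Vector-matrix generalizations
of classical integrable equations, Theor.\ Math.\ Phys.\ \textbf{100} (1994)
959.
\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, A scheme for integrating the
nonlinear equations of mathematical physics by the method of the inverse
scattering problem.~I, Funct.\ Anal.\ Appl.\ \textbf{8} (1974) 226.
\bibitem{DvdM} F.~Demontis and C.~van der Mee, Explicit solutions of the cubic
matrix nonlinear Schr\"odinger equation, Inverse Problems \textbf{24} (2008)
025020.
\bibitem{DMS} A.~Doikou, S.~J.~A.~Malham and I.~Stylianidis, Grassmannian flows
and applications to non-commutative non-local and local integrable systems,
arXiv:2004.01789.
\bibitem{T} T.~Tsuchida, Multisoliton solutions of the vector nonlinear
Schr\"odinger equation (Kulish--Sklyanin model) and the vector mKdV equation,
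arXiv:1512.01840.
\bibitem{GLMS} V.~S.~Gerdjikov, N.~Li, V.~B.~Matveev and A.~O.~Smirnov, On
soliton solutions and soliton interactions of Kulish--Sklyanin and Hirota--Ohta
systems, arXiv:2112.12862.
\bibitem{AP} P.~Adamopoulou and G.~Papamikos, Drinfel'd--Sokolov construction
and exact solutions of vector modified KdV hierarchy, arXiv:1910.00885.
\bibitem{Lan} Z.-Z.~Lan, Multiple soliton asymptotics in a spin-1
Bose--Einstein condensate, Chin.\ Phys.\ Lett.\ \textbf{41} (2024) 090501.
\bibitem{BDH} M.~Bertola, F.~Del Monte and J.~Harnad, Fredholm Pfaffian
$\tau$-functions for orthogonal isospectral and isomonodromic systems,
arXiv:2112.12666.
\bibitem{Kakei} S.~Kakei, Dressing method and the coupled KP hierarchy,
arXiv:solv-int/9909024.
\bibitem{AdP} V.~E.~Adler and V.~V.~Postnikov, Linear problems and B\"acklund
transformations for the Hirota--Ohta system, arXiv:1007.4698.
\bibitem{Zhou} X.~Zhou, Direct and inverse scattering transforms with arbitrary
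spectral singularities, Comm.\ Pure Appl.\ Math.\ \textbf{42} (1989) 895.
\bibitem{Adler} V.~E.~Adler, Nonlinear superposition principle for the Jordan
NLS equation, Phys.\ Lett.\ A \textbf{190} (1994) 53.
\bibitem{Hirota} R.~Hirota, \emph{The Direct Method in Soliton Theory}
(Cambridge University Press, 2004).
\bibitem{Rains} E.~M.~Rains, Correlation functions for symmetrized increasing
subsequences, arXiv:math/0006097.
\bibitem{Caz} T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}
(American Mathematical Society, 2003).
\bibitem{GR} S.~Grudsky and A.~Rybkin, Soliton theory and Hankel operators,
SIAM J.\ Math.\ Anal.\ \textbf{47} (2015) 2283.
\bibitem{APT} M.~J.~Ablowitz, B.~Prinari and A.~D.~Trubatch, \emph{Discrete and
Continuous Nonlinear Schr\"odinger Systems} (Cambridge University Press, 2004).
\end{thebibliography}
\end{document}
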